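\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\Kmh}{K_{mh}({\mathbf B}_{\mathbf n})}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Bohr inequalities on noncommutative balls and polyballs]
{Sharp Bohr inequalities on the noncommutative ball and the Bohr radius of polyballs}
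\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A13, 47A56; Secondary: 47A12, 32A05}
\keywords{Bohr's inequality, Bohr radius, Fock space, noncommutative analytic Toeplitz algebra, polyball, numerical radius}

\begin{abstract}
We improve Popescu's multivariable Bohr inequalities in three directions.
\begin{enumerate}
\item[(i)] For polynomials of a given degree in $n$ noncommuting variables, we find the best Bohr radius. Two operator-valued forms are proved under necessary and sufficient conditions.
\item[(ii)] For the noncommutative analytic Toeplitz algebra $F_n^\infty$, $n\geq 2$, we find the maximum of the majorant series at every radius $r\in[0,1)$ and for every prescribed constant term.
\item[(iii)] We show that the Bohr radius of a noncommutative polyball with $N$ factors has the exact order $\sqrt{(\log N)/N}$, uniformly in the dimensions of the factors. The previous lower bound was $1/(3\sqrt N)$.
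\end{enumerate}
\end{abstract}
\maketitle

\section*{Introduction}

By Bohr's theorem \cite{B}, an analytic function $\sum a_kz^k$ bounded by $1$ on the unit disc $\DD$ satisfies $\sum |a_k|r^k\leq 1$ for $r\leq \frac13$. Three quantitative problems have grown out of this result. For polynomials of fixed degree, the best radius was found by Fournier \cite{F}, and its asymptotics by Chu \cite{C}. The size of the majorant for $r>\frac13$ was studied by Bombieri \cite{Bom} and by Bombieri and Bourgain \cite{BB}. The Bohr radius of the polydisc $\DD^N$, introduced by Boas and Khavinson \cite{BK}, has order $\sqrt{(\log N)/N}$ \cite{DFOOS} and is in fact asymptotic to this quantity \cite{BPS}; see \cite{PT} for a remainder term. We consider these three problems for noncommuting variables.

Let $F^2(H_n)$ be the full Fock space, with orthonormal basis $\{e_\alpha\}$ indexed by the free semigroup $\FF_n^+$ on $g_1,\dots,g_n$. The empty word gives the vacuum vector $1$. We write $|\alpha|$ for the length of a word and $\tilde\alpha$ for its reverse, and we put $T_\alpha:=T_{i_1}\cdots T_{i_k}$ when $\alpha=g_{i_1}\cdots g_{i_k}$. The left creation operators $S_ie_\alpha:=e_{g_i\alpha}$ are isometries with orthogonal ranges, and $F_n^\infty$ is the weakly closed unital algebra they generate. For $f=\sum a_\alpha S_\alpha$ in $F_n^\infty$, with constant term $a_0$, set
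$$
f_k:=\sum_{|\alpha|=k}a_\alpha S_\alpha,\qquad
\cM(f,r):=\sum_{k\geq0}r^k\|f_k\|
=\sum_{k\geq0}r^k\Big(\sum_{|\alpha|=k}|a_\alpha|^2\Big)^{1/2}.
$$
By the noncommutative von Neumann inequality \cite{Po-von},
$$
\cM(f,r)=\max\Big\{\sum_{k\geq0}\Big\|\sum_{|\alpha|=k}|a_\alpha|T_\alpha\Big\|:\
\|T_1T_1^*+\dots+T_nT_n^*\|^{1/2}\leq r\Big\}.
$$

Paulsen, Popescu, and Singh \cite{PPoS} proved that $\cM(f,\frac13)\leq\|f\|$. Popescu \cite[Theorem 1.1]{Po-Bohr} then showed that a polynomial $p$ of degree at most $m-1$, with $a_0\geq0$ and $\re p\leq I$, satisfies $\cM(p,t_m)\leq1$, where $t_m$ is the positive root of
\begin{equation}\label{tm}
\sum_{k=1}^{m-1}t^k\cos\frac{\pi}{\lfloor (m-1)/k\rfloor+2}=\frac12 .
\end{equation}
The same radii are used in his later work on polyballs \cite{Po-poly}.

In Section 1, we obtain the optimal form of this theorem. Let $\lambda_m(r)$ be the largest eigenvalue of the matrix $[r^{|i-j|}]_{i,j=1}^m$. Under the same hypotheses, we prove that
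$$
\cM(p,r)\leq a_0+(1-a_0)(\lambda_m(r)-1),\qquad r\geq0,
$$
and that equality is attained for all $n,m,r$, and $a_0$. The best radius is therefore the root $\varrho_m$ of $\lambda_m(r)=2$, and $\varrho_m>t_m$ for every $m\geq3$. In particular, Fournier's one-variable radius remains valid in any number of noncommuting variables. We deduce this from an operator-valued theorem whose conditions are necessary as well as sufficient.

In Section 2, we pass beyond the Bohr radius and compute
$$
\mathfrak m_n(r):=\sup\{\cM(f,r):\ f\in F_n^\infty,\ \|f\|\leq1\}.
$$
Upper bounds and the asymptotics as $r\to1$ are given in \cite{Po-poly}, where the exact value for $r>\frac13$ is left open. We show that, for every $n\geq2$,
\begin{equation}\label{mn}
\mathfrak m_n(r)=
\begin{cases}
1&\text{if }0\leq r\leq \frac13,\\[2pt]
\big(3-\sqrt{8(1-r^2)}\,\big)/r&\text{if }\frac13\leq r\leq\frac1{\sqrt2},\\[2pt]
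1/\sqrt{1-r^2}&\text{if }\frac1{\sqrt2}\leq r<1.
\end{cases}
\end{equation}
For $n=1$, the first two lines are the theorems of Bohr and Bombieri, while the third is false for every $r>1/\sqrt2$ \cite{BB}.

In Section 3, we consider the regular polyball ${\mathbf B}_\bn$, $\bn=(n_1,\dots,n_N)$, and its multi-homogeneous Bohr radius $\Kmh$. Popescu \cite{Po-poly} proved that
\begin{equation}\label{old}
\frac1{3\sqrt N}<\Kmh<2\sqrt{\frac{\log N}{N}}\quad (N\geq2),\qquad
\limsup_{N\to\infty}\frac{\Kmh}{\sqrt{(\log N)/N}}\leq1 .
\end{equation}
We close the logarithmic gap by proving that, uniformly in $n_1,\dots,n_N$,
$$
\Kmh\geq\Big(\frac1{\sqrt8}-o(1)\Big)\sqrt{\frac{\log N}{N}} .
$$
The proofs in \cite{DFOOS} and \cite{BPS} rest on the Bohnenblust--Hille inequality, whose analogue for polyballs is false. We use instead Bernstein's inequality and an approximation by Lipschitz functions. We have not been able to decide whether $1/\sqrt8$ can be replaced by $1$, as it can for the polydisc.

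Theorem numbers in \cite{Po-Bohr} refer to the arXiv version.

\section{Sharp Bohr inequalities for noncommutative polynomials}

Equation \eqref{tm} results from estimating each homogeneous part separately, by a noncommutative Fej\'er inequality. These estimates cannot all be equalities for one scalar polynomial, so we estimate the parts together. We begin with a form of the noncommutative Fej\'er--Riesz factorization (see \cite{Po-analytic}) and include a short proof. Throughout this section, $n\geq1$ and $m\geq2$.

\begin{lemma}\label{FR}
Let $C_{(\alpha)}\in B(\cH)$, $|\alpha|\leq m-1$, be such that
$$
Q:=I\otimes C_{(0)}+\sum_{1\leq|\alpha|\leq m-1}
\big(S_\alpha\otimes C_{(\alpha)}+S_\alpha^*\otimes C_{(\alpha)}^*\big)\geq0 .
$$
Then there are isometries $W_1,\dots,W_n$ with orthogonal ranges on a Hilbert space $\cG$, and operators $X_0,\dots,X_{m-1}:\cH\to\cG$, such that
$$
C_{(\alpha)}=\sum_{j=0}^{m-1-k}X_j^*W_{\tilde\alpha}^*X_{j+k},
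\qquad |\alpha|=k,\quad 0\leq k\leq m-1 .
$$
\end{lemma}

\begin{proof}
Define $R_i(e_\alpha\otimes h):=e_{\alpha g_i}\otimes h$. These isometries have orthogonal ranges and commute with each $S_\alpha\otimes C_{(\alpha)}$, so $R_i^*QR_j=\delta_{ij}Q$. Let $\cG$ be the closure of the range of $Q^{1/2}$. The relations $W_iQ^{1/2}=Q^{1/2}R_i$ then define isometries on $\cG$ with orthogonal ranges.

Put $Xh:=Q^{1/2}(1\otimes h)$, so that $W_{\tilde\alpha}Xh=Q^{1/2}(e_\alpha\otimes h)$. Since
$$
Q(1\otimes h)=\sum_{|\alpha|\leq m-1}e_\alpha\otimes C_{(\alpha)}h,
$$
we have $C_{(\alpha)}=X^*W_{\tilde\alpha}^*X$ for $|\alpha|\leq m-1$.

The projections $P_j:=\sum_{|\beta|=j}W_\beta W_\beta^*$ decrease from $P_0=I$. The range of $P_m$ is the closed span of the vectors $Q^{1/2}(e_\gamma\otimes h)$ with $|\gamma|\geq m$. These are orthogonal to $X\cH$, so $P_mX=0$. Set $E_j:=P_j-P_{j+1}$ and $X_j:=E_jX$. Then $X=X_0+\dots+X_{m-1}$, and $X_j=0$ for $j\geq m$.

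If $|\beta|=k$, then $P_jW_\beta^*=W_\beta^*P_{j+k}$, and hence $E_jW_\beta^*=E_jW_\beta^*E_{j+k}$. Therefore
$$
C_{(\alpha)}=\sum_jX^*E_jW_{\tilde\alpha}^*X=\sum_jX_j^*W_{\tilde\alpha}^*X_{j+k}. \qedhere
$$
\end{proof}

Let $\omega(T)$ denote the numerical radius of $T$, and let $J$ be the shift on $\CC^m$ given by $J(x_0,\dots,x_{m-1}):=(0,x_0,\dots,x_{m-2})$. For $c=(c_1,\dots,c_{m-1})$ with $c_k\geq0$, put
$$
L(c):=c_1J+\dots+c_{m-1}J^{m-1}.
$$
This matrix has nonnegative entries. Thus $2\omega(L(c))$ is the largest eigenvalue of $L(c)+L(c)^*$, and there is a corresponding eigenvector with nonnegative entries.

\begin{theorem}\label{oper}
Let $F=\sum_{|\alpha|\leq m-1}S_\alpha\otimes A_{(\alpha)}$, $A_{(\alpha)}\in B(\cH)$, satisfy $A_{(0)}\geq0$ and $\re F\leq I$. Let $Y_{(\alpha)}\in B(\cK)$ satisfy
$$
\|Y_{(0)}\|\leq1,\qquad
\Big\|\sum_{|\alpha|=k}Y_{(\alpha)}Y_{(\alpha)}^*\Big\|^{1/2}\leq c_k
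\quad\text{for }1\leq k\leq m-1 .
$$
Put $Z_k:=\sum_{|\alpha|=k}Y_{(\alpha)}\otimes A_{(\alpha)}$ and $\Delta:=I\otimes(I-A_{(0)})$. Then
\begin{equation}\label{main}
\sum_{k=1}^{m-1}|\langle Z_kh,h\rangle|\leq2\,\omega(L(c))\,\langle\Delta h,h\rangle,
\qquad h\in\cK\otimes\cH .
\end{equation}
Moreover, for fixed $n$, $m$, and $c$, the following statements hold.
\begin{enumerate}
\item[(i)] $\omega(Z_0+\dots+Z_{m-1})\leq1$ for all such $F$ and $\{Y_{(\alpha)}\}$ if and only if $\omega(L(c))\leq\frac12$.
\item[(ii)] $\|Z_0+\dots+Z_{m-1}\|\leq1$ for all such $F$ and $\{Y_{(\alpha)}\}$ if and only if $\|L(c)\|\leq\frac12$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{FR} to $Q=2I-F-F^*$. We obtain $\sum_j X_j^*X_j=2(I-A_{(0)})$ and, for $k\geq1$,
$$
Z_k=-\sum_j(I\otimes X_j)^*B_k(I\otimes X_{j+k}),\qquad
B_k:=\sum_{|\alpha|=k}Y_{(\alpha)}\otimes W_{\tilde\alpha}^* .
$$
Since $B_kB_k^*=\sum_{|\alpha|=k}Y_{(\alpha)}Y_{(\alpha)}^*\otimes I$, we have $\|B_k\|\leq c_k$.

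Given $h,h'\in\cK\otimes\cH$, define $x,x'\in\CC^m$ by $x_j:=\|(I\otimes X_j)h\|$ and $x_j':=\|(I\otimes X_j)h'\|$. Then $\|x\|^2=2\langle\Delta h,h\rangle$, $\|x'\|^2=2\langle\Delta h',h'\rangle$, and
\begin{equation}\label{bil}
\sum_{k=1}^{m-1}|\langle Z_kh,h'\rangle|
\leq\sum_{k=1}^{m-1}c_k\sum_jx_j'x_{j+k}=\langle L(c)x',x\rangle .
\end{equation}
Taking $h'=h$ gives \eqref{main}.

Now let $h,h'$ be unit vectors, and put $a:=1-\langle\Delta h,h\rangle$ and $a':=1-\langle\Delta h',h'\rangle$. The factorization $Z_0=(I\otimes A_{(0)}^{1/2})(Y_{(0)}\otimes I)(I\otimes A_{(0)}^{1/2})$ gives $|\langle Z_0h,h'\rangle|\leq\sqrt{aa'}$. Together with \eqref{main}, this proves sufficiency in (i). If $\|L(c)\|\leq\frac12$, then \eqref{bil} yields
$$
\sum_{k=0}^{m-1}|\langle Z_kh,h'\rangle|\leq\sqrt{aa'}+\sqrt{(1-a)(1-a')}\leq1,
$$
which proves sufficiency in (ii).

For necessity, take $\cH=\CC^m$ and
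\begin{equation}\label{Fstar}
F_*:=-2\sum_{k=1}^{m-1}S_1^k\otimes J^k .
\end{equation}
The operator $T:=S_1\otimes J$ is a nilpotent contraction and $I-F_*=(I+T)(I-T)^{-1}$. Hence
$$
I-\re F_*=(I-T^*)^{-1}(I-T^*T)(I-T)^{-1}\geq0 .
$$
Take $\cK=\CC$, let $Y_{(g_1^k)}=c_k$ for $k\geq1$, and let all other $Y_{(\alpha)}$ vanish. Then $\sum_kZ_k=-2L(c)$, so both conditions are necessary.
\end{proof}

For polynomials, part (ii) contains \cite[Theorem 2.4(ii)]{Po-Bohr}. To see this, apply it to the operators $S_\alpha\otimes Y_{(\alpha)}$ and use $\|L(c)\|\leq\sum c_k$.

We now take $c_k=r^k$. Then $I+L(c)+L(c)^*=[r^{|i-j|}]$, so
$$
2\omega(L(c))=\lambda_m(r)-1 .
$$
The function $\lambda_m$ is continuous and strictly increasing, with $\lambda_m(0)=1$ and $\lambda_m(1)=m$. Thus $\lambda_m(r)=2$ has a unique root $\varrho_m\in(0,1]$.

\begin{theorem}\label{sharp}
Let $p=\sum_{|\alpha|\leq m-1}a_\alpha S_\alpha$ satisfy $a_0\geq0$ and $\re p\leq I$. Then
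\begin{equation}\label{scal}
\cM(p,r)\leq a_0+(1-a_0)(\lambda_m(r)-1)\qquad\text{for all }r\geq0 .
\end{equation}
In particular,
$$
\sum_{k=0}^{m-1}\Big\|\sum_{|\alpha|=k}|a_\alpha|T_\alpha\Big\|\leq1
\qquad\text{whenever }\ \|T_1T_1^*+\dots+T_nT_n^*\|^{1/2}\leq\varrho_m .
$$
For each $r\geq0$ and $a_0\in[0,1]$, equality in \eqref{scal} is attained. The radius $\varrho_m$ cannot be increased even under the stronger hypothesis $\|p\|\leq1$. Moreover, $\varrho_m>t_m$ for all $m\geq3$.
\end{theorem}

\begin{proof}
In Theorem \ref{oper}, take $\cH=\cK=\CC$ and $Y_{(\alpha)}:=r^k\bar a_\alpha/\|p_k\|$ for $|\alpha|=k$, with $Y_{(\alpha)}:=0$ if $p_k=0$. Then $Z_k=r^k\|p_k\|$, and \eqref{main} gives \eqref{scal}.

Let $x$ be a nonnegative unit eigenvector for $\lambda_m(r)$, and put
$$
q:=-2\sum_{k=1}^{m-1}\langle J^kx,x\rangle S_1^k,\qquad p:=a_0I+(1-a_0)q .
$$
Since $q$ is a compression of \eqref{Fstar}, we have $\re q\leq I$, and so $\re p\leq I$. Also $\cM(q,r)=\lambda_m(r)-1$, so $p$ gives equality in \eqref{scal}. Writing $\epsilon:=1-a_0$, we have $p=I+\epsilon(q-I)$, and hence
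$$
\|p\|^2\leq1+\epsilon^2\|q-I\|^2,\qquad \cM(p,r)=1+\epsilon(\lambda_m(r)-2).
$$
If $r>\varrho_m$, then $\cM(p/\|p\|,r)>1$ for small $\epsilon>0$.

Finally, $J^k$ is a direct sum of Jordan blocks, the largest of size $\lfloor(m-1)/k\rfloor+1$. A nilpotent Jordan block of size $s$ has numerical radius $\cos\frac{\pi}{s+1}$ (see \cite{HD}). Thus \eqref{tm} reads $\sum_k t^k\omega(J^k)=\frac12$. Let $m\geq3$ and $r=\varrho_m$. All entries of $x$ are positive, by the Perron--Frobenius theorem, so
$$
\langle J^{m-1}x,x\rangle=x_0x_{m-1}<\tfrac12=\omega(J^{m-1}).
$$
Consequently $\frac12=\sum_k\varrho_m^k\langle J^kx,x\rangle<\sum_k\varrho_m^k\,\omega(J^k)$, which means that $t_m<\varrho_m$.
\end{proof}

For example, $\varrho_3=1/\sqrt3=0.577\ldots$, whereas $t_3=0.517\ldots$. The case $n=1$ identifies $\varrho_m$ with Fournier's radius \cite{F} for degree $m-1$. Chu's theorem \cite{C} therefore gives $\varrho_m=\frac13+\frac{\pi^2}{3m^2}+o(m^{-2})$.

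The selfadjoint inequalities of \cite[Theorem 1.8]{Po-Bohr} can be made sharp in the same way.

\begin{corollary}
Let $h=\sum_{1\leq|\alpha|\leq m-1}a_\alpha S_\alpha$, let $a_0$ be real, and assume that $\|h^*+a_0I+h\|\leq1$. Then
\begin{enumerate}
\item[(i)] $|a_0|+2\cM(h,r)\leq1$ if $\lambda_m(r)\leq2$;
\item[(ii)] $|a_0|+\cM(h,r)\leq1$ if $\lambda_m(r)\leq3$.
\end{enumerate}
Neither range of $r$ can be enlarged.
\end{corollary}

\begin{proof}
After a change of sign, $a_0\geq0$. Applying \eqref{scal} to $p=a_0I+2h$ gives $2\cM(h,r)\leq(1-a_0)(\lambda_m(r)-1)$, which implies both statements. They are sharp because the extremal polynomial above satisfies $\|\re p\|\leq1$ when $a_0<1$ is close to $1$.
\end{proof}

\section{The majorant series beyond the Bohr radius}

For $0\leq a\leq1$ and $0\leq r<1$, define
$$
\Phi(a,r):=
\begin{cases}
a+\dfrac{r(1-a^2)}{1-ar}&\text{if }r\leq a,\\[10pt]
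a+\dfrac{r\sqrt{1-a^2}}{\sqrt{1-r^2}}&\text{if }r\geq a .
\end{cases}
$$
The inequality in the next theorem is proved by carrying Bombieri's subordination argument \cite{Bom} over to the Fock space. The new feature is that, with two variables available, it is sharp for all values of the parameters.

\begin{theorem}\label{bomb}
Let $f\in F_n^\infty$ satisfy $\|f\|\leq1$ and $|a_0|=a$. Then
$$
\cM(f,r)\leq\Phi(a,r),\qquad 0\leq r<1 .
$$
If $n\geq2$, then for every $a\in[0,1]$ and $r\in[0,1)$ equality is attained by an isometry $f$ in the norm closed algebra generated by $I,S_1,S_2$.
\end{theorem}

\begin{proof}
We may assume that $a_0=a$. Since $\sum_{k\geq0}\|f_k\|^2=\|f1\|^2\leq1$, the case $a=1$ is trivial, and the case $r\geq a$ follows from the Cauchy--Schwarz inequality. The case $r=0$ is also trivial.

Assume that $0<r<a<1$. The function $f(zS):=\sum_k z^kf_k$ is analytic on $\DD$, and its values are contractions. The same is true of
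$$
\psi(z):=(f(zS)-aI)(I-af(zS))^{-1}.
$$
Since $\psi(0)=0$, the Schwarz lemma gives $\|\psi(s)\|\leq s$ for $s:=\sqrt{r/a}$. Put $\Sigma:=\sum_{k\geq1}s^{2k}\|f_k\|^2$. Applying the identity $f(sS)-aI=\psi(s)(I-af(sS))$ to the vacuum, we get
$$
\Sigma\leq s^2\big((1-a^2)^2+a^2\Sigma\big),\qquad\text{that is,}\qquad
\Sigma\leq\frac{r(1-a^2)^2}{a(1-ar)} .
$$
Since $(r/s)^2=ar$, the Cauchy--Schwarz inequality yields
$$
\sum_{k\geq1}r^k\|f_k\|\leq\Big(\Sigma\cdot\frac{ar}{1-ar}\Big)^{1/2}
\leq\frac{r(1-a^2)}{1-ar}.
$$

We now construct the extremal functions. For $a=1$, take $f=I$. For $a<1$, put
$$
\mu:=\max\{a,r\},\qquad
b:=\sqrt{\frac{\mu^2-a^2}{1-a^2}},\qquad
c:=\sqrt{\frac{1-\mu^2}{1-a^2}},
$$
so that $b^2+c^2=1$ and $b^2+a^2c^2=\mu^2$. The isometries $S_2^kS_1$, $k\geq0$, have mutually orthogonal ranges. Hence
$$
g:=c\,(I-bS_2)^{-1}S_1=c\sum_{k\geq0}b^kS_2^kS_1
$$
is an isometry, and so is $f:=(aI+g)(I+ag)^{-1}$.

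Let $V:=bS_2-acS_1$. Then $V^*V=\mu^2I$ and $I+ag=(I-bS_2)^{-1}(I-V)$. It follows that
$$
f=aI+(1-a^2)(I+ag)^{-1}g=aI+(1-a^2)\,c\sum_{k\geq1}V^{k-1}S_1 .
$$
The term $V^{k-1}S_1$ is homogeneous of degree $k$ and has norm $\mu^{k-1}$. Therefore
$$
\cM(f,r)=a+\frac{r\sqrt{(1-a^2)(1-\mu^2)}}{1-\mu r}=\Phi(a,r). \qedhere
$$
\end{proof}

\begin{corollary}\label{bombcor}
Formula \eqref{mn} holds for every $n\geq2$, and the supremum is attained.
\end{corollary}

\begin{proof}
We have to maximize $\Phi(a,r)$ over $a$. The Cauchy--Schwarz inequality gives $\mathfrak m_n(r)\leq(1-r^2)^{-1/2}$. If $r\geq1/\sqrt2$, this value is taken at $a=\sqrt{1-r^2}\leq r$.

Let $0<r\leq1/\sqrt2$. Then $\Phi(\cdot,r)$ increases on $[0,r]$. For $a\in[r,1]$, the substitution $y=1-ar$ gives
$$
\Phi(a,r)=\frac1r\Big(3-2y-\frac{1-r^2}{y}\Big),\qquad 1-r\leq y\leq1-r^2 .
$$
This concave function has its critical point at $y=\sqrt{(1-r^2)/2}$. If $r\geq\frac13$, that point lies in the interval and gives the second line of \eqref{mn}. If $r<\frac13$, it lies to the left of the interval, so the maximum is $\Phi(1,r)=1$.
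\end{proof}

Brevig \cite{Br} recently asked, in one variable, for which radii the majorant of a disc automorphism dominates that of every function bounded by $1$ with the same constant term. Theorem \ref{bomb} answers the corresponding question for $n\geq2$: the range is exactly $r\leq a$. Indeed, for $r>a$ the second expression for $\Phi$ is strictly larger than the first, because $(1-ar)^2-(1-a^2)(1-r^2)=(r-a)^2$.

\section{The Bohr radius of noncommutative polyballs}

We use the setting of \cite{Po-poly}. Let $\bn=(n_1,\dots,n_N)$, and let $\bS_{l,j}$ be the $j$th left creation operator acting on the $l$th factor of $F^2(H_{n_1})\otimes\dots\otimes F^2(H_{n_N})$. The weakly closed unital algebra ${\mathbf F}_\bn^\infty$ generated by these operators is identified with the algebra of bounded free holomorphic functions on the polyball ${\mathbf B}_\bn$.

For $f\in{\mathbf F}_\bn^\infty$ and $\bp=(p_1,\dots,p_N)\in\ZZ_+^N$, let $f_\bp$ be the part of $f$ that has degree $p_l$ in the $l$th group of variables, for each $l$. The monomials in $f_\bp$ are isometries with orthogonal ranges. Thus $\|f_\bp\|$ is the $\ell^2$ norm of its coefficients, and
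\begin{equation}\label{l2}
\sum_\bp\|f_\bp\|^2=\|f1\|^2\leq\|f\|^2 .
\end{equation}
Put $|\bp|:=p_1+\dots+p_N$ and $\cM(f,r):=\sum_\bp r^{|\bp|}\|f_\bp\|$. The Bohr radius $\Kmh$ is the largest $r$ such that $\cM(f,r)\leq\|f\|$ for all $f\in{\mathbf F}_\bn^\infty$.

For large $r$, Section 2 turns the asymptotic formula for the majorant in \cite{Po-poly} into an identity.

\begin{corollary}
If all $n_l\geq2$ and $1/\sqrt2\leq r<1$, then
$$
\max\{\cM(f,r):\ f\in{\mathbf F}_\bn^\infty,\ \|f\|\leq1\}=(1-r^2)^{-N/2}.
$$
\end{corollary}

\begin{proof}
The upper bound follows from \eqref{l2} and the Cauchy--Schwarz inequality. It is attained by the tensor product of the extremal functions of Corollary \ref{bombcor}.
\end{proof}

To improve the lower bound in \eqref{old}, we need more than \eqref{l2}. The Bohnenblust--Hille inequality has no direct analogue here. Indeed, if $n_1\geq N$, the quadratic polynomial $\sum_{l=2}^N\bS_{1,l}\bS_{l,1}$ has norm $\sqrt{N-1}$ and has $N-1$ parts of norm $1$. Hence no dimension-free estimate for $(\sum\|f_\bp\|^s)^{1/s}$ holds with $s<2$, even in degree two.

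We work instead on a finite probability space. Let $\Omega_l$ be the set of $n_l$-tuples $x_l=(x_{l,1},\dots,x_{l,n_l})$ of cube roots of unity. Give $\Omega:=\Omega_1\times\dots\times\Omega_N$ the uniform probability $\PP$ and the metric
$$
\delta(x,y):=\#\{l:\ x_l\neq y_l\}.
$$
For $A\subset\{1,\dots,N\}$, let $E_A$ denote averaging over the variables $x_l$, $l\in A$. Let $\cP_A$ be the span of the monomials $\prod_{l\in A}x_{l,j_l}$. Monomials in the $x_{l,j}$ with all exponents at most $2$ are orthonormal in $L^2(\Omega)$. In particular, the spaces $\cP_A$ are mutually orthogonal.

Let $g\in{\mathbf F}_\bn^\infty$ be a homogeneous polynomial of total degree $d\geq1$. For $|A|=d$, let $\bp(A)$ be the indicator vector of $A$, and obtain $G_A\in\cP_A$ from $g_{\bp(A)}$ by replacing each $\bS_{l,j}$ with $x_{l,j}$. Put $G:=\sum_{|A|=d}G_A$. Then
\begin{equation}\label{GA}
\|G_A\|_2=\|g_{\bp(A)}\|,\qquad\|G\|_2\leq\|g\| .
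\end{equation}

The next lemma tests $g$ on vectors $e^{it\varphi}$ and extracts the term linear in $t$. A related device was used for local Hamiltonians by Farhi, Goldstone, and Gutmann \cite{FGG}; see also \cite{AGMS}.

\begin{lemma}\label{bern}
If $\varphi:\Omega\to\mathbb R$ is $\kappa$-Lipschitz, then $|\EE(G\varphi)|\leq d\kappa\|g\|$.
\end{lemma}

\begin{proof}
On $L^2(\Omega_l)$, consider the operators $\psi\mapsto(\EE\psi)\,x_{l,j}$, $1\leq j\leq n_l$. On the span of $1,x_{l,1},\dots,x_{l,n_l}$, they act as the compressions of the creation operators to the span of the words of length at most one. On the orthogonal complement they vanish, as do the compressions of the creation operators to $\CC1$. Thus this tuple is the compression of a multiple of the tuple of creation operators to a co-invariant subspace.

Taking tensor products, we conclude that the operators $T_{l,j}\psi:=x_{l,j}E_{\{l\}}\psi$ on $L^2(\Omega)$ satisfy $\|g(T)\|\leq\|g\|$. Since $T_{l,j}T_{l,j'}=0$, we have
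$$
g(T)\psi=\sum_{|A|=d}G_A\,E_A\psi .
$$
For real $t$, define
$$
u(t):=\langle g(T)e^{it\varphi},e^{it\varphi}\rangle
=\sum_{|A|=d}\EE\big(G_A\,e^{-it\varphi}E_Ae^{it\varphi}\big).
$$
Then $|u(t)|\leq\|g\|$. Moreover, $u$ is a finite linear combination of the functions $e^{it(\varphi(y)-\varphi(x))}$ with $\delta(x,y)\leq d$, so it is entire of exponential type at most $d\kappa$.

Bernstein's inequality \cite[Chapter 11]{Boas} states that an entire function of exponential type at most $\tau$ which is bounded on $\mathbb R$ satisfies $\sup_{\mathbb R}|u'|\leq\tau\sup_{\mathbb R}|u|$. Hence $|u'(0)|\leq d\kappa\|g\|$. Finally, $E_AG_A=0$, so
$$
u'(0)=i\sum_{|A|=d}\EE\big(G_A(E_A\varphi-\varphi)\big)=-i\,\EE(G\varphi). \qedhere
$$
\end{proof}

We show next that a polynomial whose mass is evenly spread over the sets $A$ is close to a function with a small Lipschitz constant.

\begin{lemma}\label{lip}
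Let $1\leq d\leq N$ and $\theta:=(d^2/N)^{1/4}$. Let $U=\sum_{|A|=d}U_A$, where $U_A\in\cP_A$ and $\|U_A\|_2^2\leq\binom Nd^{-1}$. For every $M>0$ there is $\varphi:\Omega\to\CC$, with $3M\theta$-Lipschitz real and imaginary parts, such that
$$
\|U-\varphi\|_2\leq 2^{d+2}/M .
$$
\end{lemma}

\begin{proof}
We first recall a standard moment estimate. Let $V$ be a linear combination of square-free monomials of degree $d$. The monomials of $V^2$ are orthonormal, and each arises from at most $\binom{2d}d\leq4^d$ ordered pairs of monomials of $V$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{four}
\|V\|_4^4=\|V^2\|_2^2\leq4^d\|V\|_2^4 .
\end{equation}

For $B\subset\{1,\dots,N\}$, put $U^B:=\sum_{A\supset B}U_A$. Thus $U^\emptyset=U$, and $U^B=0$ if $|B|>d$. If $|B|=j\leq d$, then
$$
\|U^B\|_2^2\leq\binom{N-j}{d-j}\binom Nd^{-1}\leq\Big(\frac dN\Big)^{j}.
$$
Define
$$
\Gamma:=\{x\in\Omega:\ |U^B(x)|\leq M\theta^{|B|}\ \text{ for every }B\}.
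$$
Markov's inequality and \eqref{four} give
\begin{equation}\label{bad}
\PP(\Omega\setminus\Gamma)\leq\frac{4^d}{M^4}\sum_B\Big(\frac{d^2}{N^2\theta^4}\Big)^{|B|}
=\frac{4^d}{M^4}\Big(1+\frac1N\Big)^N\leq\frac{e\,4^d}{M^4}.
\end{equation}

Let $x,y\in\Gamma$ and $D:=\{l:\ x_l\neq y_l\}$. By inclusion and exclusion,
$$
E_DU=\sum_{A\cap D=\emptyset}U_A=\sum_{B\subset D}(-1)^{|B|}U^B .
$$
Hence $|U-E_DU|\leq M\big((1+\theta)^{|D|}-1\big)$ on $\Gamma$. We also have $E_DU(x)=E_DU(y)$, and $|U|\leq M$ on $\Gamma$. Therefore
$$
|U(x)-U(y)|\leq2M\min\{e^{\theta|D|}-1,\,1\}
\leq\frac{2M\theta|D|}{\log2}\leq3M\theta\,\delta(x,y).
$$

By McShane's theorem \cite{M}, the restrictions to $\Gamma$ of the real and imaginary parts of $U$ extend to $3M\theta$-Lipschitz functions on $\Omega$. Truncate both extensions to $[-M,M]$, and let them be the real and imaginary parts of $\varphi$. If $\Gamma$ is empty, take $\varphi=0$. Then $\varphi=U$ on $\Gamma$ and $|\varphi|\leq\sqrt2M$. Using \eqref{four}, \eqref{bad}, and $\|U\|_2\leq1$, we obtain
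\begin{align*}
\|U-\varphi\|_2
&\leq\|U\|_4\,\PP(\Omega\setminus\Gamma)^{1/4}+\sqrt2M\,\PP(\Omega\setminus\Gamma)^{1/2}\\
&\leq\big(e^{1/4}+\sqrt{2e}\,\big)\frac{2^d}M\leq\frac{2^{d+2}}M. \qedhere
\end{align*}
\end{proof}

Let $\nu_d:=\binom{N+d-1}d$ be the number of $\bp\in\ZZ_+^N$ with $|\bp|=d$. The two lemmas gain a power of $N$ over the estimate that follows from \eqref{l2}.

\begin{theorem}\label{sidon}
Every homogeneous polynomial $g\in{\mathbf F}_\bn^\infty$ of total degree $d\geq1$ satisfies
$$
\sum_{|\bp|=d}\|g_\bp\|\leq\sigma_d\|g\|,\qquad\text{where}\quad
\sigma_d:=\nu_d^{1/2}\min\big\{1,\ 11\,d\,2^{d/2}N^{-1/8}\big\}.
$$
\end{theorem}

\begin{proof}
Let $\|g\|=1$. The bound $\nu_d^{1/2}$ follows from \eqref{l2}.

Consider first the indices $\bp$ that have an entry at least $2$. They occur only if $d\geq2$, and their number is at most $N\nu_{d-2}\leq d^2\nu_d/N$. By \eqref{l2}, they contribute at most $dN^{-1/2}\nu_d^{1/2}$ to the sum.

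The remaining indices are the $\bp(A)$ with $|A|=d$, which occur only if $d\leq N$. Put $U_A:=\binom Nd^{-1/2}G_A/\|G_A\|_2$, with $U_A:=0$ if $G_A=0$, and let $\varphi$ be given by Lemma \ref{lip}. We apply Lemma \ref{bern} to the real and imaginary parts of $\varphi$. Together with \eqref{GA}, this gives
\begin{align*}
\binom Nd^{-1/2}\sum_{|A|=d}\|g_{\bp(A)}\|=\EE(G\overline U)
&\leq|\EE(G\overline\varphi)|+\|G\|_2\|U-\varphi\|_2\\
&\leq6dM\theta+2^{d+2}/M .
\end{align*}
For $M=(2^d/(d\theta))^{1/2}$, the last expression equals $10\,d^{3/4}2^{d/2}N^{-1/8}$. Since $\binom Nd\leq\nu_d$, adding the two contributions completes the proof.
\end{proof}

\begin{theorem}\label{radius}
For every $0<c<1/\sqrt8$ there is $N_0$, depending only on $c$, such that
$$
\Kmh\geq c\sqrt{\frac{\log N}N}
$$
for all $N\geq N_0$ and all $\bn=(n_1,\dots,n_N)$. Consequently, there is an absolute constant $c_0>0$ such that
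$$
c_0\sqrt{\frac{\log N}N}\leq\Kmh\leq2\sqrt{\frac{\log N}N}
\qquad\text{for all }N\geq2\text{ and all }\bn .
$$
\end{theorem}

\begin{proof}
Let $f\in{\mathbf F}_\bn^\infty$ have constant term $a_0$ and satisfy $\|f\|\leq1$. Put $f_d:=\sum_{|\bp|=d}f_\bp$. We recall the proof of Wiener's inequality in this setting. The function $z\mapsto f(z\bS)=\sum_d z^df_d$ is analytic on $\DD$ with contractive values, so its block Toeplitz operator is a contraction. Compressing that operator to the span of $h$ and $z^dh'$, where $h,h'$ are unit vectors and $d\geq1$, shows that
$$
\begin{pmatrix}a_0&0\\ \langle f_dh,h'\rangle&a_0\end{pmatrix}
$$
is a contraction. Hence $\|f_d\|\leq1-|a_0|^2$.

By Theorem \ref{sidon},
$$
\cM(f,r)\leq|a_0|+(1-|a_0|^2)\sum_{d\geq1}r^d\sigma_d ,
$$
and the right side is at most $1$ as soon as $\sum_{d\geq1}r^d\sigma_d\leq\frac12$.

Put $\Lambda:=\log N$ and $r:=c\sqrt{\Lambda/N}$. Since $\nu_d\leq(N+d)^d/d!$, we have
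\begin{equation}\label{nu}
r^{2d}\nu_d\leq\frac{(c^2\Lambda)^d}{d!}\Big(1+\frac dN\Big)^d .
\end{equation}
If $d\leq\Lambda$, then $(1+d/N)^d\leq e^{\Lambda^2/N}\leq2$, and so
$$
2^dr^{2d}\nu_d\leq2\,\frac{(2c^2\Lambda)^d}{d!}\leq2N^{2c^2}.
$$
If $d>\Lambda$, then \eqref{nu}, together with $d!\geq(d/e)^d$ and $\Lambda/N\leq1/e$, gives
$$
r^{2d}\nu_d\leq\Big(ec^2\Big(\frac\Lambda d+\frac\Lambda N\Big)\Big)^d
\leq\Big(\frac{e+1}8\Big)^d\leq2^{-d}.
$$
We use the second term of the minimum defining $\sigma_d$ when $d\leq\Lambda$, and the first when $d>\Lambda$. This yields
$$
\sum_{d\geq1}r^d\sigma_d\leq11\sqrt2\,\Lambda^2N^{c^2-1/8}+\sum_{d>\Lambda}2^{-d/2}.
$$
The right side does not depend on $n_1,\dots,n_N$, and it tends to $0$ as $N\to\infty$ because $c^2<\frac18$. This proves the first assertion. The second follows from the first and \eqref{old}.
\end{proof}

Theorem \ref{radius} and \eqref{old} place every limit point of $\Kmh\sqrt{N/\log N}$, as $N\to\infty$, in the interval $[1/\sqrt8,1]$. When all $n_l=1$, the limit is $1$ by \cite{BPS}. Whether the same is true for arbitrary $n_l$ is left open.

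\end{document}
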